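\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Subnormal semigroups of composition operators]{Aleksandrov-Clark measures and the classification of subnormal semigroups of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous semigroups of holomorphic self-maps of the unit disc whose composition operators are subnormal on $H^2$. No boundary regularity is assumed. The main step shows that suitably averaged moments of the Aleksandrov-Clark measures of such a semigroup are entire functions of time, which forces the Koenigs function to be rational. As a consequence we find all subnormal generalized Ces\`aro operators whose symbol has positive real part.
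\end{abstract}

\maketitle

\section{Introduction}

This paper solves, for continuous semigroups, the problem of deciding which composition operators $C_\vp g=g\circ\vp$ on the Hardy space $H^2$ of the unit disc $\D$ are {\sl subnormal}, that is, restrictions of normal operators to invariant subspaces.

The problem has its origin in a semigroup. Kriete and Trutt \cite{KT} proved that the Ces\`aro operator is subnormal, and Cowen \cite{Co84} derived their theorem from the subnormality of a semigroup built from linear fractional maps. Cowen and Kriete \cite{CK} then took up the general question. They described the symbols for which the {\sl adjoint} $C_\vp^*$ is subnormal, under a regularity hypothesis. For $C_\vp$ itself the linear fractional case was settled by Cowen \cite{Co88}; the standard examples are listed in \cite[Section 5]{BR}. We know of no published classification for semigroups beyond the linear fractional ones.

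We first fix notation, referring to \cite{book} for semigroups and to \cite{Du} for Hardy spaces. Let $(\vp_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-maps of $\D$, with infinitesimal generator $G$, so that $\de_t\vp_t=G\circ\vp_t$. The operators $T_t:=C_{\vp_t}$ form a strongly continuous semigroup on $H^2$ \cite{BP}. We call $(\vp_t)$ {\sl subnormal} if every $T_t$ is subnormal. In that case $T_t1=1$ implies $T_t^*1=1$, that is, $\vp_t(0)=0$. Hence the $T_t$ are contractions, and the following criterion applies \cite{Ag}.

\begin{theorem}[Agler]\label{agler}
A Hilbert space contraction $T$ is subnormal if and only if $\sum_{k=0}^n(-1)^k\binom nk\|T^kg\|^2\ge0$ for all $n\geq 0$ and all vectors $g$.
\end{theorem}

So a semigroup fixing $0$ is subnormal exactly when $t\mapsto\|T_tg\|^2$ is completely monotone for all $g$ in a dense set. Unless it consists of rotations, a semigroup fixing $0$ has a univalent {\sl Koenigs function} $\sigma$, with
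\[
\sigma\circ\vp_t=e^{-ct}\sigma,\qquad \sigma(0)=0,\quad\sigma'(0)=1,\quad \Re c>0.
\]

Let $m$ be normalized Lebesgue measure on $\de\D$. For $\tau\in\de\D$, the {\sl Aleksandrov-Clark measure} $\mu_{t,\tau}$ is the measure on $\de\D$ whose Poisson integral is $\Re\frac{\tau+\vp_t}{\tau-\vp_t}$. Comparing Poisson integrals gives
\begin{equation}\label{AC}
\int (h\circ\vp_t)\,\overline f\,dm=\int h(\tau)\Big(\int\overline f\,d\mu_{t,\tau}\Big)dm(\tau),
\qquad h\in H^2,\ f\in C(\de\D).
\end{equation}

Our first step resembles an idea of Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCD}. At a boundary regular fixed point $\tau$ with $\vp_t'(\tau)=e^{\lambda t}$, they split off the atom $e^{-\lambda t}\delta_\tau$ of $\mu_{t,\tau}$, show that the remainder is differentiable at $t=0$, and turn this regularity in time into a formula for $G$. We study the dependence on time of \eqref{AC} with $f=\sigma^j$. The atoms just mentioned sit where $\sigma$ is infinite. We take a weight $h$ which is small where $\sigma$ is large, and we use the left side of \eqref{AC} as the definition of the averaged moment. Subnormality then gives much more than differentiability.

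\begin{proposition}\label{entire}
Let $(\vp_t)$ be a subnormal semigroup which does not consist of rotations, and let $j\ge1$. There is $R_j<\infty$ such that, whenever $h$ and $h\sigma^{j+1}$ belong to $H^2$, the function
\[
t\longmapsto\int(h\circ\vp_t)\,\overline\sigma^{\,j}\,dm,\qquad t\ge0,
\]
extends to an entire function of exponential type at most $R_j$.
\end{proposition}

From the cases $j=1,2,3$ we deduce that $\sigma$ is rational. This leads to our main result.

\begin{theorem}\label{main}
A continuous semigroup of holomorphic self-maps of $\D$ with generator $G$ is subnormal if and only if either $G(z)=-cz$ with $\Re c\ge0$ or, after conjugation by a rotation, $G(z)=-\kappa z/q(z)$, where $\kappa>0$ and $q$ is one of the functions
\begin{equation}\label{list}
\frac{1+z}{1-z},\qquad \frac{1+z^2}{1-z^2},\qquad
1+\frac1{1-z}-\frac1{1-\rho z}\quad\Big(0\le\rho\le\frac13\Big).
\end{equation}
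\end{theorem}

The corresponding Koenigs functions are
\[
\frac z{(1-z)^2},\qquad\frac z{1-z^2},\qquad\frac{z(1-\rho z)}{1-z},
\]
and $\rho=0$ is the case of the Ces\`aro operator. The substance of the theorem is that the list is complete, although a priori the boundary of $\sigma(\D)$ can be very irregular and the boundary regular fixed points can be dense in $\de\D$.

Section 2 contains the proof of Proposition \ref{entire}. In Section 3 we show that $\sigma$ is rational, and in Section 4 we examine the rational candidates and prove Theorem \ref{main}. The last section gives the application to Ces\`aro operators and says what remains open.

\section{Dependence on time of the averaged moments}

In this section and the next, $(\vp_t)$ is subnormal and does not consist of rotations. We rescale time so that $\Re c=1$, and put $\Omega=\sigma(\D)$. By the Berkson-Porta formula \cite{BP}, $G(z)=-z/q(z)$ with $\Re q>0$ and $q(0)=1/c$. Let $\nu$ be the Herglotz measure of $q$. Then $\nu(\de\D)=|c|^{-2}\le1$,
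\begin{equation}\label{herglotz}
\frac{z\sigma'(z)}{\sigma(z)}=cq(z)=1+2c\int\frac{z\,d\nu(\zeta)}{\zeta-z},
\end{equation}
and therefore
\begin{equation}\label{product}
\sigma(z)=z\exp\Big(-2c\int\log(1-\overline\zeta z)\,d\nu(\zeta)\Big).
\end{equation}
Univalent functions and functions with positive real part belong to $H^p$ for $p<1/2$. Thus $\sigma,\sigma'\in H^p$ for small $p>0$. Also $\log(\sigma/z)\in H^2$ by \eqref{product}. In particular these three functions have finite non-tangential limits almost everywhere.

Subnormality is used through the next lemma.

\begin{lemma}\label{E}
There are finite complex measures $E_{g,h}$ on $[0,\infty)$, sesquilinear in $g,h\in H^2$, such that $E_{g,g}\ge0$ and
\[
\la T_tg,T_th\ra=\int e^{-ts}\,dE_{g,h}(s),\qquad t\geq 0.
\]
Moreover $dE_{T_tg,T_tg}(s)=e^{-ts}dE_{g,g}(s)$, and $|E_{g,h}|(B)^2\le E_{g,g}(B)E_{h,h}(B)$ for every Borel set $B$.
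\end{lemma}

\begin{proof}
Theorem \ref{agler} and Bernstein's theorem give $E_{g,g}$, and polarization gives $E_{g,h}$. Sesquilinearity and the formula for $E_{T_tg,T_tg}$ follow from uniqueness of Laplace transforms. For the last assertion, apply the Cauchy-Schwarz inequality on each set of a partition of $B$, and then to the resulting sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entire}]
The constants $C$ below do not depend on $n$ or $t$. Since $\Omega$ contains the disc $\{|w|<1/4\}$ and $|\sigma^{-1}|<1$, we have $|\sigma^{-1}(w)|\le4|w|$ and $|\sigma^{-1}(w)-w|\le20|w|^2$ on $\Omega$. Hence the functions $g_n:=(e^{cn}\vp_n)^j=e^{jcn}T_n(z^j)$ satisfy
\[
|g_n-\sigma^j|\le Ce^{-n}|\sigma|^{j+1}\quad\text{on }\D.
\]
Put $F(t)=e^{-j\overline ct}\int(T_th)\overline\sigma^{\,j}dm$. Composing the last inequality with $\vp_t$, we get
\[
|\la T_th,T_tg_n\ra-F(t)|\le Ce^{-n}\|T_t(h\sigma^{j+1})\|\le Ce^{-n},\qquad t\ge0.
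\]
Let $M=2j+2$. By Lemma \ref{E}, $E_{g_n,g_n}((M,\infty))\le e^{2jn-Mn}=e^{-2n}$. So the entire functions $F_n(t)=\int_{[0,M]}e^{-ts}dE_{h,g_n}(s)$ satisfy
\begin{equation}\label{twobounds}
|F_n(t)-F(t)|\le Ce^{-n}\ \ (t\ge0),\qquad |F_n(t)|\le Ce^{jn+M|t|}\ \ (t\in\C).
\end{equation}

Choose $\eta\in(0,1)$, depending only on $j$, so that the harmonic measure of $\de\D$ in $\D\setminus[0,1)$ is at most $1/(2(j+M+1))$ at all points of modulus at most $\eta$. The two-constants theorem in $\{|t|<n\}\setminus[0,n)$ and \eqref{twobounds} give
\[
|F_{n+1}(t)-F_n(t)|\le Ce^{-n/2},\qquad|t|\le\eta n.
\]
Thus $F_n$ converges locally uniformly to an entire extension of $F$. Comparing $F(t)$ with $F_n(t)$ for the least integer $n>|t|/\eta$, we find $|F(t)|\le Ce^{(M+j/\eta)|t|}$. We can take $R_j=M+j/\eta+j|c|$.
\end{proof}

\section{Rationality of the Koenigs function}

The goal of this section is the following.

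\begin{proposition}\label{rational}
The function $\sigma$ is rational, and its finite poles lie on $\de\D$.
\end{proposition}

We shall construct a {\sl Schwarz function}, that is, a meromorphic function on $\Omega$ with boundary values $\overline w$. The passage from Cauchy transforms to a Schwarz function, and from there to a rational Riemann map, comes from the theory of quadrature domains \cite{AS}. The difficulty here is that different parts of $\de\Omega$ at first produce different Schwarz functions.

Let $\Gamma=-\log|\sigma^{-1}|$ on $\Omega$ and $\Gamma=0$ elsewhere. This function is continuous and subharmonic on $\C\setminus\{0\}$, and
\begin{equation}\label{dGamma}
\frac1{\de\Gamma(\sigma(z))}=-2z\sigma'(z).
\end{equation}
Koebe's estimates, applied to $\sigma$ and to a Riemann map of $\Omega$ centred at $w\in\Omega$, give
\[
\Gamma(w)\le|w|^{-1/2},\qquad\Gamma(w)\le2\big(\operatorname{dist}(w,\de\Omega)/|w|\big)^{1/2}.
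\]
Together with the gradient estimate for positive harmonic functions, this shows that $\Gamma$ is uniformly $\frac12$-H\"older outside each neighbourhood of $0$. For $j=1,2,3$ set
\[
V_j(v)=\frac j\pi\int_\C\overline w^{\,j-1}\Gamma(w)\Big[\frac1{v-w}+\mathbf 1_{\{|w|>1\}}\sum_{k=0}^3\frac{v^k}{w^{k+1}}\Big]dA(w),
\]
where $dA$ is area measure. For $|w|>1$ the bracket equals $(v/w)^4/(v-w)$. So the integral converges, $V_j$ has polynomial growth, and $\debar V_j=j\overline w^{\,j-1}\Gamma$. By the interior Schauder and $L^2$ estimates for $\debar$, the function $V_j$ is $C^1$ on $\C\setminus\{0\}$, and $\de V_j$ has polynomial growth at $\infty$ and is square integrable near $0$. The function
\[
H_j:=\overline w^{\,j}\de\Gamma-\de V_j
\]
satisfies $\debar H_j=0$ on $\Omega\setminus\{0\}$. Being square integrable near $0$, it is holomorphic on $\Omega$.

\begin{lemma}\label{ray}
There is $R<\infty$ such that, for $v\notin\Omega$ and $j=1,2,3$, the function $f(t)=V_j(e^{ct}v)$, $t\ge0$, extends to an entire function of exponential type at most $R$.
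\end{lemma}

\begin{proof}
Call a measure $\psi$ on $[0,1]$ admissible if it is a multiple of $\delta_0$ plus a smooth density, and $\int e^{cks}d\psi(s)=0$ for $k=0,1,2,3$. The arc $\{e^{cs}v:0\le s\le1\}$ does not meet $\Omega$. Off this arc define
\[
h(w)=\int\log\frac{w-e^{cs}v}{w-v}\,d\psi(s),
\]
using the branches which vanish at $\infty$. Then $h(w)=O(|w|^{-4})$ at $\infty$, and
\[
(1+|w|)^4|h(w)|\le C\Big(1+\log^+\frac1{|w-v|}\Big).
\]
Since $1/(\sigma-v)$ is univalent, it lies in $H^{1/4}$. Hence $(h\circ\sigma)\sigma^k\in H^2$ for $0\le k\le4$.

Let $h_t(w)=h(e^{-ct}w)$, so that $h_t'(w)=\int(w-e^{c(t+s)}v)^{-1}d\psi(s)$. Apply Green's formula to $(h_t\circ\sigma)\overline\sigma^{\,j}$ on $\{|z|<r\}$ and let $r\to1$. On the circles the integrand is dominated by the radial maximal function of $(h_t\circ\sigma)\sigma^j\in H^2$, while $h_t'\overline w^{\,j-1}\Gamma$ is area integrable. We obtain
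\[
\int(h\circ\sigma\circ\vp_t)\,\overline\sigma^{\,j}dm=\frac{2j}\pi\int_\Omega h_t'\,\overline w^{\,j-1}\Gamma\,dA=-2\int f(t+s)\,d\psi(s).
\]
By Proposition \ref{entire}, the last expression extends to an entire function of type at most $R_j$.

Choose $\chi\in C_c^\infty(0,1)$ with $\int e^{cks}\chi(s)ds=1$ for $k=0,1,2,3$. Put $f_1(t)=\int f(t+s)\chi(s)ds$ and $P(x)=\prod_{k=0}^3(x-ck)$. Both $\delta_0-\chi\,ds$ and $(P(-d/ds)\chi)\,ds$ are admissible. So $f-f_1$ and $P(d/dt)f_1$ are entire of type at most $R_j$. Solving the differential equation shows that $f_1$, and hence $f$, is entire of type at most $\max(R_j,3|c|)$.
\end{proof}

From now on we write $w=e^{cu}$ and regard functions of $w$ as functions of $u$ with period $2\pi i/c$. Let $\tO=\{u:e^{cu}\in\Omega\}$. The map $\xi\mapsto c^{-1}\log\sigma(e^\xi)$ sends the left half-plane conformally onto $\tO$. Let $Y$ be the set of $y\in\R$ for which the line $\Im u=y$ is not contained in $\tO$. For $y\in Y$, the part of this line outside $\tO$ is a closed half-line $\ell_y$, unbounded to the right. By Lemma \ref{ray}, $V_j$ agrees on $\ell_y$ with an entire function $F_{j,y}(u)$ of type at most $R$.

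\begin{lemma}\label{close}
If $y,y'\in Y$ and $0<y'-y<d_0:=\pi/(R+4)$, then $F_{j,y}=F_{j,y'}$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Take a half-strip $\Sigma=\{\Re u>x_0,\ y<\Im u<y'\}$ whose horizontal sides lie in $\ell_y$ and $\ell_{y'}$. On $\Sigma$ the function $\Gamma$ is bounded and subharmonic, and it vanishes on those sides. By Phragm\'en-Lindel\"of, $\Gamma\le Ce^{-\pi\Re u/(y'-y)}$ there. Hence $|\de V_j/\de\overline u|\le Ce^{-(R+1)\Re u}$ on $\Sigma$.

Put $u_0=x_0+iy'$ and, for $\Re s$ large,
\[
B(s)=\int_0^\infty(F_{j,y'}-F_{j,y})(u_0+t)\,e^{-st}dt.
\]
As the Borel transform of a function of type at most $R$, $B$ extends holomorphically to $|s|>R$ and vanishes at $\infty$. Now apply Stokes' formula on $\Sigma$ to $(V_j-F_{j,y})e^{-s(u-u_0)}du$. The lower side contributes $0$, the upper side $-B(s)$, and the vertical side an entire function of $s$. The area integral is holomorphic for $\Re s>-R-1$. So $B$ is entire, and $B=0$ by Liouville's theorem.
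\end{proof}

Call {\sl blocks} the classes of the equivalence relation on $Y$ generated by $|y-y'|<d_0$. Distinct blocks are separated by intervals of length at least $d_0$ which miss $Y$, so only finitely many blocks lie between two given ones. (The horizontal strips between consecutive blocks correspond to boundary regular fixed points, see \cite[Chapter 13]{book}.)

By Lemma \ref{close}, the entire function of exponential type $f_j(u):=F_{j,y}'(u)/(ce^{cu})$ depends only on the block containing $y$. Differentiating along $\ell_y$, where $\debar V_j=0$, we find
\begin{equation}\label{onray}
f_j(u)=(\de V_j)(w),\qquad u\in\ell_y.
\end{equation}
To each block we attach the holomorphic functions on $\tO$
\begin{equation}\label{Sj}
S_j:=\frac{H_j+f_j}{\de\Gamma}=\overline w^{\,j}+\frac{f_j-\de V_j}{\de\Gamma},\qquad S:=S_1.
\end{equation}
Here and below $\de$ denotes differentiation with respect to $w$.

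\begin{lemma}\label{powers}
For each block, $S_2=S^2$ and $S_3=S^3$.
\end{lemma}

\begin{proof}
The points of $\de\tO$ whose imaginary part lies in the block form a non-empty relatively open subset of $\de\tO$. Since $\tO$ is simply connected, this subset has positive harmonic measure. Pull back to the left half-plane. At almost every corresponding boundary point, $u$ and $1/\de\Gamma$ have finite non-tangential limits, by \eqref{dGamma}. By \eqref{onray} and \eqref{Sj}, $S_j$ has non-tangential limit $\overline w^{\,j}$ there. Privalov's uniqueness theorem gives $S_j-S^j=0$.
\end{proof}

\begin{lemma}\label{same}
The function $f_1$ is the same for all blocks.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the field of quotients of entire functions of exponential type in $u$. An element of $\mathcal M$ with period $2\pi i/c$ is a rational function of $w$. Indeed, if it is not constant, it takes each value $O(r)$ times in $\{|u|<r\}$, hence finitely many times modulo the period. By Picard's theorem it has no essential singularity at $w=0$ or $w=\infty$.

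Let $Y_-<Y_+$ be consecutive blocks, with associated functions $f_j^\pm$ and $S_\pm$. By Lemma \ref{powers},
\[
d_j:=f_j^+-f_j^-=(S_+^j-S_-^j)\,\de\Gamma,\qquad j=1,2,3.
\]
Suppose that $d_1\not\equiv0$. Then
\[
A:=S_++S_-=\frac{d_2}{d_1},\qquad\Delta:=(S_+-S_-)^2=\frac{4d_3}{d_1}-3A^2,\qquad(\de\Gamma)^2=\frac{d_1^2}\Delta
\]
all belong to $\mathcal M$. The last one is periodic. So $(\de\Gamma)^2=\Phi(w)$ with $\Phi$ rational, and by \eqref{dGamma} $\Phi$ has a double pole at $0$.

\smallskip
{\sl Step 1: the boundary near the end of the gap.}
Let $y_-=\sup Y_-$ and $y_+=\inf Y_+$. The strip $\Sigma=\{y_-<\Im u<y_+\}$ lies in $\tO$. Since $\Gamma\to0$ as $\Re u\to+\infty$ in $\Sigma$, the gradient estimate gives $w\,\de\Gamma\to0$ along its middle line. Hence $\Phi$ has a zero of order $k+2$ at $\infty$, for some integer $k\ge1$.

Fix a large $r_0$. Let $\Pi$ be the half-plane $\{u:|w|>r_0\}$, and let $U$ be the component of $\tO\cap\Pi$ containing $\Sigma\cap\Pi$. Integrating $\sqrt\Phi$ term by term, we get
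\begin{equation}\label{local}
\Gamma=\Re e^{-k\zeta/2}\quad\text{on }U,\qquad\zeta=\log\eta(w),
\end{equation}
where $\eta(w)=\alpha w+O(1)$, $\alpha\ne0$, is univalent near $\infty$. There is no additive constant in \eqref{local}, because $\Gamma\to0$. The function $\zeta=cu+\mathrm{const}+o(1)$ is a conformal coordinate on $\Pi$, and its range contains a right half-plane.

Since $\Gamma>0$ on $U$, after adding a multiple of $4\pi i/k$ to $\zeta$ and changing $\eta$ accordingly we have $U\subset\{|\Im\zeta|<\pi/k\}$. Moreover $U$ is relatively closed in this subset of $\Pi$, because $\Gamma$ is continuous and is positive exactly on $\tO$. Therefore $U$ contains a half-strip $\{\Re\zeta>x_1,\ |\Im\zeta|<\pi/k\}$, whose sides $\gamma_\pm=\{\Re\zeta>x_1,\ \Im\zeta=\pm\pi/k\}$ lie in $\de\tO$.

As $\Im\zeta$ is bounded on $\Sigma\cap\Pi$, the number $c$ is real, so $c=1$. Thus $\Im u$ has limits $y_-'\le y_-$ and $y_+'\ge y_+$ along $\gamma_-$ and $\gamma_+$. Each horizontal line strictly between these heights eventually lies in $U$, so $(y_-',y_+')$ misses $Y$. It follows that $y_\pm'=y_\pm$. After increasing $x_1$, we thus have $\Im u\in Y_\pm$ on $\gamma_\pm$.

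\smallskip
{\sl Step 2: the functions $S_\pm$ near $\infty$.}
On $\gamma_\pm$ we have $\overline\eta=e^{\mp2\pi i/k}\eta$. With $\eta^*(w)=\overline{\eta(\overline w)}$, this reads
\[
\overline w=\Theta_\pm(w):=(\eta^*)^{-1}\big(e^{\mp2\pi i/k}\eta(w)\big).
\]
The functions $\Theta_\pm$ have a simple pole at $\infty$. Since $\Phi\neq0$ on $\gamma_\pm$, formulas \eqref{onray} and \eqref{Sj} show that $S_\pm-\Theta_\pm$ tends to $0$ on $\gamma_\pm$ from within the half-strip. Hence $S_\pm=\Theta_\pm$ on the half-strip. If $k\le2$, then $\Theta_+=\Theta_-$, contrary to $d_1\not\equiv0$.

So $k\ge3$, and $\Theta_+-\Theta_-$ has a simple pole at $\infty$. By the identity theorem $A$ and $\Delta$ are periodic, hence rational in $w$. The rational function $d_1^2=\Delta\Phi$ has no poles in $\C\setminus\{0\}$ and has a zero of order $k$ at $\infty$. It therefore has a pole of order at least $k\geq3$ at $0$. Consequently $\Delta$ has a pole at $0$.

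\smallskip
{\sl Step 3: a symmetry.}
Let $Z\subset\C^2$ be the Zariski closure of the set of points $(w,\overline w)$ with $u\in\gamma_+\cup\gamma_-$. The involution $(w,s)\mapsto(\overline s,\overline w)$ fixes these points and maps algebraic sets to algebraic sets, so it preserves $Z$. The set $Z$ contains the graphs of $\Theta_+$ and $\Theta_-$ near $\infty$. By analytic continuation it contains all solutions of
\[
(2s-A(w))^2=\Delta(w).
\]
Conversely, this equation, with denominators cleared, holds on $Z$. So for large $|w|$ the only points of $Z$ are $(w,\Theta_\pm(w))$.

Since $\Delta$ has a pole at $0$, there are points of $Z$ with $w\to0$ and $s\to\infty$. By symmetry there are points with $w\to\infty$ and $s\to0$. This contradicts $\Theta_\pm(w)\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
By Lemma \ref{same} and \eqref{onray}, $f_1=\de V_1$ on the whole complement of $\tO$. So $f_1$ is periodic, and is therefore a Laurent polynomial in $w$. Thus $S$ is meromorphic on $\Omega$, with no pole except possibly at $0$, and
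\[
S\circ\sigma=\overline\sigma-2z\sigma'\cdot(f_1-\de V_1)\circ\sigma.
\]
Recall that $\de V_1$ has polynomial growth and that $\sigma,\sigma'\in H^p$ for small $p$. It follows that, for some integer $N$ and some $p>0$, the function $z^N(S\circ\sigma)$ belongs to $H^p$. Its boundary values are $z^N\overline\sigma$.

Now split off the large atoms of $\nu$. Let $P(z)=\prod(1-\overline\tau z)^2$, the product being over the at most four points $\tau$ with $\nu(\{\tau\})\ge1/4$, and let $\nu'$ be $\nu$ with these atoms removed. By \eqref{product},
\[
|P(z)\sigma(z)|\le C\exp\Big(-2\int\log|1-\overline\zeta z|\,d\nu'(\zeta)\Big).
\]
Each point of $\de\D$ lies in an open arc $I$ with $\nu'(I)<1/4$. Near that point the right side is bounded if $\nu'(I)=0$. Otherwise, by Jensen's inequality, it is at most $C\int_I|1-\overline\zeta z|^{-1/2}d\nu'(\zeta)$. Hence $P\sigma\in H^1$.

Let $n=\deg P$. On $\de\D$, the integrable function $z^{N+n}\overline{P\sigma}$ is a constant multiple of $Pz^N(S\circ\sigma)\in H^p$. By Smirnov's theorem it belongs to $H^1$. So the Taylor coefficients of $P\sigma$ of index greater than $N+n$ vanish, and $P\sigma$ is a polynomial.
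\end{proof}

\section{Rational Koenigs functions and the classification}

Two families have to be examined. In both, $\sigma$ is starlike and $\vp_t=\sigma^{-1}(e^{-t}\sigma)$; we no longer require $\sigma'(0)=1$. The constants reduce $T_t$, so it is enough to work on $H^2_0=zH^2$. We write $r=e^{-t}$.

\begin{lemma}\label{slits}
Let $1/\sigma(z)=z+1/z-x_0$ with $-2\le x_0\le2$. Then $(\vp_t)$ is subnormal if and only if $x_0\in\{-2,0,2\}$.
\end{lemma}

\begin{proof}
For $g\in H_0^2$ and $0<\theta<\pi$, put $J_g(2\cos\theta)=g(e^{i\theta})-g(e^{-i\theta})$, and let $J_g=0$ outside $(-2,2)$. Since $z^n$ corresponds to $2i\sin n\theta$, the map $g\mapsto J_g$ is unitary from $H_0^2$ onto $L^2\big((-2,2),dx/(2\pi\sqrt{4-x^2})\big)$.

The map $\vp_t$ commutes with complex conjugation, and in the coordinate $x=z+1/z$ it is $x\mapsto x_0+e^t(x-x_0)$. When this value is real and outside $(-2,2)$, the point $\vp_t(z)$ is real. So $|J_{T_tg}(x)|=|J_g(x_0+e^t(x-x_0))|$, and
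\begin{equation}\label{weight}
\|T_tg\|^2=\frac1{2\pi}\int_{-2}^2|J_g(x)|^2\,W_t(x)\,dx,\qquad W_t(x)=\frac r{\sqrt{4-(x_0+r(x-x_0))^2}}.
\end{equation}
By Theorem \ref{agler} and continuity in $x$, subnormality is equivalent to complete monotonicity of $t\mapsto W_t(x)$ for each $x\in(-2,2)$. (Compare Lambert's criterion \cite{La}.)

If $x_0=0$, then $W_t(x)=r(4-r^2x^2)^{-1/2}$. If $x_0=\pm2$, then $W_t(x)=(r/a)^{1/2}(4-ra)^{-1/2}$ with $a=|x-x_0|<4$. Both are sums of positive powers of $r$ with positive coefficients, so they are completely monotone in $t$.

If $0<|x_0|<2$, then $W_t(x)$ is a convergent power series in $r$ near $0$. The coefficient of $r^2$ is $x_0(x-x_0)(4-x_0^2)^{-3/2}$, which is negative for some $x$. By uniqueness of Laplace transforms, $W_t(x)$ is then not completely monotone.
\end{proof}

\begin{lemma}\label{onepole}
Let $\sigma(z)=z/(1-z)+P(z)$, where $P$ is a polynomial with $P(0)=0$. Then $\sigma$ is starlike and $(\vp_t)$ is subnormal if and only if $P(z)=bz$ with $0\le b\le1/2$.
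\end{lemma}

\begin{proof}
Since $\Re\sigma$ is bounded below on $\D$, the function $g_x=\sigma/(1+x\sigma)$ is holomorphic on $\overline\D$ for small $x>0$. Put $Q(x,y)=\la g_x,g_y\ra$. When $\sigma$ is starlike we have $T_tg_x=rg_{rx}$, and so
\begin{equation}\label{scale}
\la T_tg_x,T_tg_y\ra=r^2Q(rx,ry).
\end{equation}

{\sl The degree of $P$.} Assume that $\sigma$ is starlike and $(\vp_t)$ is subnormal. For complex $x$ near $0$, the function $g_x$ has exactly one pole in $\{|z|\le2\}$, at $1+x+O(x^2)$. Hence
\[
g_x(z)=\frac{a(x)z}{1-\alpha(x)z}+P_x(z),
\]
where $a$, $\alpha$ and $P_x(z)$ are holomorphic for small $|x|$ and $|z|<2$, with $a(0)=1$, $\alpha(x)=1-x+O(x^2)$ and $P_0=P$. For small $x,y>0$, therefore, $Q(x,y)$ is the sum of $a(x)\overline{a(y)}/(1-\alpha(x)\overline{\alpha(y)})$ and a convergent power series in $x,y$. The denominator is $x+y+O(x^2+y^2)$. It follows that $Q$ extends continuously to $y=0<x$, and that for small $r$
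\[
Q(rx,ry)=\sum_{k\ge-1}r^kQ_k(x,y),
\]
where $Q_k$ is continuous and homogeneous of degree $k$ on $[0,\infty)^2\setminus\{(0,0)\}$.

By \eqref{scale} and Lemma \ref{E}, $Q_k(x,y)=E_{g_x,g_y}(\{k+2\})$ for small $x,y>0$. So each $Q_k$ is a positive semidefinite kernel on $(0,\infty)$. In particular $|Q_k(x,y)|^2\le y^kQ_k(x,x)Q_k(1,1)$, whence $Q_k(x,0)=0$ for $k\ge1$. On the other hand, if $P\neq0$ has degree $d$, then
\[
Q(x,0)=g_x(1)+\la g_x,P\ra=\frac1x+\sum_{k=1}^d(-x)^{k-1}\la\sigma^k,P\ra,
\]
where the last pairing is that of Taylor coefficients. Since $\sigma'(0)\ne0$, we have $\la\sigma^d,P\ra\ne0$. Thus $d=1$, and in all cases $P(z)=bz$ for some $b\in\C$.

\smallskip
{\sl The kernel for $P(z)=bz$.} Now
\[
g_x(z)=\frac{z(1+b-bz)}{1-u_1z+u_2z^2},\qquad u_1=1-(1+b)x,\quad u_2=-bx.
\]
Let $v_1=1-(1+\overline b)y$ and $v_2=-\overline by$. Denote by $A_n$ and $B_n$ the Taylor coefficients of $(1-u_1z+u_2z^2)^{-1}$ and $(1-v_1z+v_2z^2)^{-1}$. Partial fractions give
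\begin{gather*}
\sum A_nB_n=\frac{1-u_2v_2}D,\\
\sum A_{n+1}B_n=\frac{u_1-u_2v_1}D,\qquad\sum A_nB_{n+1}=\frac{v_1-v_2u_1}D,
\end{gather*}
where $D=1-u_1v_1+u_1^2v_2+u_2v_1^2-2u_2v_2-u_1u_2v_1v_2+u_2^2v_2^2$. Substituting, and writing $\beta=\overline b(1+b)$, we obtain
\begin{equation}\label{Q}
\begin{gathered}
Q(x,y)=\frac{1+K}{x+y-xy(1-2\Re b+K)},\\
K:=\beta x+\overline\beta y+|b|^2(1+2\Re b)xy.
\end{gathered}
\end{equation}

{\sl Necessity of $0\le b\le1/2$.} By \eqref{Q},
\[
Q_0(x,y)=\frac{\beta x+\overline\beta y}{x+y}+\frac{(1-2\Re b)xy}{(x+y)^2}.
\]
The function $s\mapsto Q_0(e^s,1)$ is continuous and positive definite on $\R$, and it tends to $\beta$ as $s\to+\infty$. Its means over $[0,L]$ converge, as $L\to\infty$, to the mass at $0$ of its Bochner measure. Hence $\beta\ge0$. So $b$ is real, and either $b\ge0$ or $b\le-1$. The second case is impossible, because $\sigma'$ would vanish at $1-|b|^{-1/2}\in\D$. For $b\ge0$ we have
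\begin{equation}\label{qrho}
\frac{z\sigma'(z)}{\sigma(z)}=1+\frac1{1-z}-\frac1{1-\rho z},\qquad\rho=\frac b{1+b}.
\end{equation}
The infimum on $\D$ of the real part of \eqref{qrho} is $\frac32-\frac1{1-\rho}=\frac12-b$. So $\sigma$ is starlike exactly when $b\le1/2$, that is, when $\rho\le1/3$.

\smallskip
{\sl Sufficiency.} Let $0\le b\le1/2$. For $x,y$ in a small interval $(0,\varepsilon)$, formula \eqref{Q} gives
\[
Q(x,y)=\frac{1+K}{x+y}\sum_{n\ge0}(xy)^n\Big(\frac{1-2b+K}{x+y}\Big)^n.
\]
Both fractions are combinations, with non-negative coefficients, of the kernels $1/(x+y)$, $1$ and $xy/(x+y)$, which are homogeneous and positive semidefinite. By Schur's product theorem, $Q$ is a sum of homogeneous positive semidefinite kernels of degrees at least $-1$. By \eqref{scale}, $\|T_tg\|^2$ is completely monotone for every $g$ in the span of $\{g_x:0<x<\varepsilon\}$.

It remains to see that this span is dense in $H_0^2$. Its closure contains all positive powers of $g_x$, since $\de g_x/\de x=-g_x^2$. For $z,z'\in\overline\D\setminus\{1\}$,
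\[
\sigma(z)-\sigma(z')=(z-z')\Big(\frac1{(1-z)(1-z')}+b\Big),
\]
and $(1-z)(1-z')$ is never a negative real number. So $g_x$ is injective on $\overline\D$. By Mergelyan's theorem each $z^n$, $n\ge1$, is a uniform limit of polynomials in $g_x$ without constant term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G(z)=-cz$, then each $T_t$ is diagonal, hence normal. The semigroups given by \eqref{list} are subnormal by Lemmas \ref{slits} and \ref{onepole}.

Conversely, let $(\vp_t)$ be subnormal. We may assume that it does not consist of rotations and that $\Re c=1$. By Proposition \ref{rational}, $\sigma$ is rational with all finite poles on $\de\D$.

Suppose first that $\sigma$ is a polynomial, of degree $d$. It is an eigenvector of the subnormal operator $T_t$, so $T_t^*\sigma=e^{-\overline ct}\sigma$. Pairing with $z^d$ gives $e^{-dct}=e^{-ct}$. Hence $d=1$ and $G(z)=-cz$.

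Suppose now that $\sigma$ has a pole $\tau\in\de\D$. By \eqref{herglotz} its order is $2c\,\nu(\{\tau\})$. Thus $c=1$, $\nu$ is a probability measure, and the orders of the poles on $\de\D$ add up to $1$ or $2$. If the sum is $1$, then after a rotation and multiplication by a constant $\sigma$ is as in Lemma \ref{onepole}, and \eqref{qrho} gives the third entry of \eqref{list}. If the sum is $2$, then $\nu=\frac12(\delta_\tau+\delta_{\tau'})$, possibly with $\tau'=\tau$. After a rotation $\tau'=\overline\tau$, and \eqref{product} gives $1/\sigma=z+1/z-2\Re\tau$. Up to a further rotation, Lemma \ref{slits} leaves only the first two entries of \eqref{list}.
\end{proof}

\section{Final Remarks}

\noindent{\bf 1.} For $q$ holomorphic on $\D$ with $\Re q>0$, consider the generalized Ces\`aro operator
\[
\mathcal C_qf(z)=\frac1z\int_0^zf(\zeta)q(\zeta)\,d\zeta.
\]
The choice $q=1/(1-z)$ gives the classical Ces\`aro operator. Averaging its rotations against the Herglotz measure of $q$ shows that every $\mathcal C_q$ is bounded on $H^2$. The link between such operators and semigroups is due to Cowen \cite{Co84} and Siskakis \cite{Si}. Through it, Theorem \ref{main} determines how far the Kriete-Trutt theorem extends in this class.

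\begin{proposition}
Let $\Re q>0$. Then $\mathcal C_q$ is subnormal on $H^2$ if and only if $q$ is constant or, for some $\tau\in\de\D$, $q(\tau z)$ is a positive multiple of one of the functions \eqref{list}.
\end{proposition}

\begin{proof}
Let $(\vp_t)$ have generator $-z/q$. On $H_0^2$ the generator of $(T_t)$ is $-L$, where $Lg=zg'/q$ on its maximal domain \cite{BP}. The unitary map $f\mapsto zf$ carries $\mathcal C_q$ to $A=L^{-1}$. It suffices to show that $A$ is subnormal if and only if all $T_t$ are.

If $A$ is subnormal, so is the contraction $(I+tL/n)^{-n}$, which is a rational function of $A$ with its pole off the spectrum. These contractions converge strongly to $T_t$, and the inequalities of Theorem \ref{agler} pass to the limit.

Conversely, by It\^o's theorem \cite{It}, a strongly continuous semigroup of subnormal operators extends to a strongly continuous semigroup of normal operators. So the Laplace transform $B=(L+s)^{-1}$ of $(T_t)$ is subnormal for large $s>0$. Since $I-sB=(I+sA)^{-1}$ is invertible, $A=B(I-sB)^{-1}$ is subnormal too.
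\end{proof}

\noindent{\bf 2.} By \cite[Corollary 2.3]{BCD}, the singular part of $\mu_{t,\tau}$ is zero or a single atom. For the semigroups of Lemma \ref{slits} and $\tau\ne\pm1$, its mass is $\sqrt{4-x^2}\,W_t(x)$, where $x=2\Re\tau$. So in that family subnormality means exactly that these atoms are completely monotone in time. Theorem \ref{main} also shows that a non-linear subnormal semigroup has one or two boundary regular fixed points, and that $\vp_t'(\tau)$ equals $\vp_t'(0)^{-1}$ or $\vp_t'(0)^{-1/2}$ at each of them.

\medskip
\noindent{\bf 3.} In Theorem \ref{main} it is enough that $T_t$ be subnormal along a sequence of positive times tending to $0$, because powers and strong limits of subnormal contractions are subnormal. Continuous time is, however, essential to the argument of Section 3. We do not classify the symbols for which a single operator $C_\vp$ is subnormal, even among univalent maps.

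\end{document}
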